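\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sp}{\mathbb{S}^{2}}

\title[Fundamental groups of genus two Lefschetz fibrations]
{The abelian fundamental groups of genus two Lefschetz fibrations with $b_2^+=1$ and $c_1^2=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which abelian groups occur as the fundamental group, or as the first homology group, of a genus two Lefschetz fibration over $\Sp$ with $b_2^+=1$ and $c_1^2=1$. They are the finite groups $\Z_m\oplus\Z_n$ with $m\mid n$ for which either $m=2$ or $m$ is prime to $6$. Each is realized by a minimal symplectic $4$-manifold of Kodaira dimension two, and no other nilpotent group occurs. The case $m=1$ is a theorem of Akhmedov and Monden. The groups with $m=2$ are obtained by a lantern substitution and cannot be obtained by a fiber sum. The restrictions come from the Seiberg--Witten theory of quotients of finite coverings by the hyperelliptic involution. We also solve the same problem for $c_1^2=0$, and for $c_1^2=2$ among the groups not containing $\Z_2^3$. Finally, we show that the fibrations $f_n$ of Akhmedov and Monden are fiber sums, which answers a question of theirs.
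\end{abstract}

\maketitle

\section{Introduction}

By the work of Donaldson \cite{D} and Gompf \cite{GS}, closed symplectic $4$-manifolds can be studied, after blowing up, through Lefschetz fibrations over $\Sp$. Such a fibration is encoded by a relation among right handed Dehn twists in the mapping class group of its fiber. When the genus of the fiber and the characteristic numbers of the total space are fixed, one would like to know which fundamental groups these relations can produce.

In genus two, the first examples without a complex structure were found by Ozbagci and Stipsicz \cite{OzS}, and independently by Smith, using twisted fiber sums. Akhmedov and Monden \cite{AM} applied one lantern substitution to a fiber sum of two copies of Matsumoto's fibration \cite{Ma}. They obtained minimal genus two fibrations with $b_2^+=1$, $c_1^2=1$ and any prescribed finite cyclic fundamental group, and asked whether these are fiber sums. Baykur and Korkmaz \cite{BK} built simply connected examples with $b_2^+=1$ and $c_1^2=0,1,2$ as fiber sums. They state in their introduction that this construction also yields any group $\Z_{m_1}\oplus\Z_{m_2}$. Much less is known in the opposite direction. Korkmaz \cite[Problem 4]{Ko} asked whether the fundamental group of a genus two Lefschetz fibration is always abelian, and Knavel \cite{Kn} showed that the first Betti number is at most two. A minimal complex surface of general type with $b_2^+=1$ and $c_1^2=1$ has cyclic first homology of order at most five \cite{Mi,Re}, but the examples above show that no such bound holds for Lefschetz fibrations.

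In this article we find the complete list of abelian groups for $b_2^+=1$ and $c_1^2=1$. We prove that the first homology of such a genus two fibration is one of the finite groups
\begin{equation}\label{list}
\Z_m\oplus\Z_n,\qquad m\mid n,\qquad m=2\ \text{ or }\ \gcd(m,6)=1,
\end{equation}
and that every group in \eqref{list} is the fundamental group of a minimal example. Every nilpotent quotient of the fundamental group turns out to be abelian, so \eqref{list} is also the list of all nilpotent fundamental groups. For instance $\Z_2^2$ and $\Z_5^2$ occur, while $\Z_3^2$, $\Z_4^2$ and $\Z_{10}^2$ do not. Thus the statement quoted from \cite{BK}, which holds for $c_1^2=0$ and $c_1^2=2$, must be restricted when $c_1^2=1$. In that case fiber sums give exactly the groups with $\gcd(m,6)=1$. For $m=2$ we use the lantern substitution of \cite{AM} with new gluing maps. The restrictions are special to genus two: Baykur \cite[Theorem 12]{Ba} realized all the groups $\Z_{m_1}\oplus\Z_{m_2}$ by genus three pencils with the same characteristic numbers.

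The torsion of a complex surface is classically bounded by passing to finite coverings. We also pass to a covering, and then divide it by a lift of the hyperelliptic involution. Components of singular fibers which lift to the covering give exceptional spheres in the quotient. The Seiberg--Witten adjunction inequality limits how often these spheres can meet the branch surface. This argument also settles the case $c_1^2=0$, where it shows that every finite quotient of the fundamental group is abelian. For $c_1^2=2$ it decides all abelian groups that do not contain $\Z_2^3$. We do not settle Korkmaz's question, even for $c_1^2=1$; see Remark~\ref{open}.

Section~\ref{prelim} contains the background. In Section~\ref{main} we prove the main results, Theorems~\ref{exist} and~\ref{restrict}, using an inequality whose proof is given in Section~\ref{cover}. That section also treats nonabelian quotients. In Section~\ref{sums} we consider $c_1^2=0,2$ and fiber sum decompositions.

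\section{Preliminaries}\label{prelim}

We fix notation, describe the two building blocks, and collect what we need about symplectic structures and the hyperelliptic involution. Homology has integer coefficients unless stated otherwise, and we identify $H_2$ with $H^2$ in a closed oriented $4$-manifold.

\subsection{The mapping class group and the lantern relation}
Let $M_2$ be the mapping class group of the closed surface $\Sigma_2$, and put $H=H_1(\Sigma_2)$. We write $a_1,b_1,a_2,b_2$ for the standard curves and for their classes in $\pi_1(\Sigma_2)$ and in $H$, with $a_i\cdot b_i=1$. The right handed Dehn twist $t_\gamma$ along a curve of class $v$ acts on $H$ by the transvection $T_v(x)=x+(v\cdot x)v$. If $W$ is a word in Dehn twists and $\phi\in M_2$, then $W^\phi$ denotes the word obtained by applying $\phi$ to all its curves.

Cutting $\Sigma_2$ along $a_1$ and $a_2$ gives a sphere with four holes. The lantern relation \cite{FM} on this sphere reads
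\begin{equation}\label{lantern}
t_{a_1}^2t_{a_2}^2=t_{x_1}t_{x_2}t_{x_3}.
\end{equation}
One of the curves $x_i$ is separating, and the other two have classes $a_1\pm a_2$.

\begin{defn}
A \emph{plane of degree $d\geq0$} is a direct summand of $H$ which has a basis $u,u'$ with $u\cdot u'=d$.
\end{defn}

\begin{lem}\label{normal}
Let $\gamma$ be an oriented nonseparating curve of class $u$, and let $u,u'$ be a basis of a plane with $u\cdot u'=d>0$. Then some $\phi\in M_2$ takes the curve $\gamma$ to the curve $a_1$ and the class $u'$ to $db_1+a_2$. In particular, for fixed $d$, the group $M_2$ acts transitively on such pairs $(\gamma,u')$ and on planes of degree $d$.
\end{lem}

\begin{proof}
We may assume that $\gamma=a_1$, and from now on we twist only along curves disjoint from $a_1$. Write $u'=xa_1+db_1+w$ with $w\in\langle a_2,b_2\rangle$. Twisting along $a_2$ and $b_2$, we make $w=ya_2$. Then $\gcd(d,y)=1$, because $u,u'$ span a direct summand. The map $P=T_{a_1+b_2}T_{a_1}^{-1}T_{b_2}^{-1}$ fixes $a_1$ and $b_2$, and satisfies $P(b_1)=b_1+b_2$ and $P(a_2)=a_2-a_1$. Applying $P$ replaces $w$ by the primitive class $ya_2+db_2$, so we can arrange that $w=a_2$. A power of $P$ now removes the $a_1$-term, and a power of $T_{b_2}$ removes the $b_2$-term which this creates.
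\end{proof}

\subsection{Genus two Lefschetz fibrations}
All Lefschetz fibrations $f\colon X\to\Sp$ are relatively minimal, have at least one singular fiber, and have one node in each singular fiber. A genus two fibration has \emph{type} $(s_0,s_1)$ if it has $s_0$ nonseparating and $s_1$ separating vanishing cycles. Its Euler characteristic is $e=s_0+s_1-4$, and its signature is $\sigma=-(3s_0+s_1)/5$ by \cite{Ma}. Hence the integers $\chi=(e+\sigma)/4=(1-b_1+b_2^+)/2$ and $c_1^2=2e+3\sigma$ satisfy
\begin{equation}\label{numbers}
s_0+2s_1=10(\chi+1),\qquad c_1^2=2\chi+s_1-6 .
\end{equation}
We also have $b_2^-\geq s_1+1$ and $2s_0-s_1\geq3$; see \cite[Lemma 5]{BK} and its proof. Throughout the paper we abbreviate $c=c_1^2(X)$.

\begin{lem}\label{types}
If $b_2^+(X)=1$ and $c\geq0$, then $H_1(X)$ is finite, $\chi=1$, $c\leq2$, and $f$ has type $(12-2c,4+c)$. Conversely, a fibration of type $(12-2j,4+j)$ with finite first homology has $b_2^+=1$ and $c_1^2=j$.
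\end{lem}

\begin{proof}
We have $2\chi=2-b_1(X)$, and $\chi\geq0$ by \eqref{numbers}. If $\chi=0$, then $s_1\leq5$ and $c<0$. So $\chi=1$ and $b_1(X)=0$, and \eqref{numbers} gives the type. The inequality $9-c=b_2^-\geq5+c$ gives $c\leq2$. The converse follows from \eqref{numbers}.
\end{proof}

Let $F$ be a regular fiber, let $K$ be the canonical class, and let $\Lambda\subset H$ be the span of the vanishing cycles. The class $F$ is primitive modulo torsion. Indeed $K\cdot F=2$, and a class $F/2$ would have square $0$ and odd pairing with the characteristic class $K$. So some class meets $F$ once, and the meridian of $F$ is nullhomologous in $X\setminus F$. Therefore
\[
H_1(X)=H/\Lambda .
\]
The group $\pi_1(X)$ is a quotient of $\pi_1(\Sigma_2)/N$, where $N$ is the normal closure of the vanishing cycles, with equality if $f$ has a section. In particular, $\pi_1(X)=H/\Lambda$ whenever $\pi_1(\Sigma_2)/N$ is abelian.

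\subsection{Matsumoto's genus two fibration}\label{mats}
This fibration has type $(6,2)$ and monodromy $(t_{\beta_0}t_{\beta_1}t_{\beta_2}t_\delta)^2=1$, where $\delta=[a_1,b_1]$ separates the two handles. We use the following facts from \cite{Ma,OzS}, for which see also \cite[Sections 2.4 and 3]{AM}. The product $\jmath=t_{\beta_0}t_{\beta_1}t_{\beta_2}t_\delta$ is an involution which preserves $\beta_0$ and exchanges the curves $b_1$ and $b_2$. Both $b_1$ and $b_2$ are disjoint from $\beta_0$, and $b_1$ meets $\beta_1$ in one point. Put
\[
U=t_{\beta_1}t_{\beta_2}t_\delta .
\]
Since $U=t_{\beta_0}^{-1}\jmath$ preserves $\beta_0$, Hurwitz moves bring the monodromy to either of the forms $t_{\beta_0}^2U^2$ and $U^2t_{\beta_0}^2$.

In the quotient $\Z^2*\Z^2$ of $\pi_1(\Sigma_2)$ by $\delta$, the curve $\beta_0$ becomes $b_1b_2$, and the other two nonseparating curves become $a_2a_1$ and $b_2a_2a_1b_1$. So the three curves of $U$ already reduce $\pi_1(\Sigma_2)$ to $\Z^2$. Their classes span
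\[
\Lambda_M=\langle a_1+a_2,\ b_1+b_2\rangle,
\]
a plane of degree $2$ which contains the class of $\beta_0$.

\subsection{Xiao's genus two fibration}\label{xiao}
Xiao \cite{Xi} constructed a fibration of type $(4,3)$. It has a section and fundamental group $\Z^2$; see \cite[Section 2.5]{AM}, and \cite{BK,Hu} for its monodromy. By Sato \cite[Proposition 4.1]{Sa}, the total space of every fibration of type $(4,3)$ is diffeomorphic to $\mathbb{T}^2\times\Sp\#3\CPb$.

\begin{lem}\label{three}
The vanishing cycles of a fibration of type $(4,3)$ span a plane of degree $3$.
\end{lem}

\begin{proof}
Since $H/\Lambda\cong\Z^2$, the group $\Lambda$ is a plane, of some degree $d$. Let $v_1,\dots,v_4$ be the classes of the nonseparating vanishing cycles. If $d=0$, the product of the $T_{v_i}$ is $x\mapsto x+\sum(v_i\cdot x)v_i$, which is not the identity. So $d>0$, and each $T_{v_i}$ acts on $\Lambda\cong H_1(\mathbb{T}^2)$ as the $d$-th power of a right handed Dehn twist. We obtain a genus one Lefschetz fibration with $4d$ nodes. It is an elliptic surface $E(k)$ with $12k=4d$ \cite{GS}, and it contains four disjoint chains of $d-1$ spheres of square $-2$. Hence $12k-4\leq b_2^-(E(k))=10k-1$, so $k=1$ and $d=3$.
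\end{proof}

\subsection{Symplectic structures, minimality and the adjunction inequality}\label{symp}
Let $Z$ be a closed oriented $4$-manifold, and let $g\colon Z\to\Sp$ have connected fibers and only Lefschetz critical points. Here a fiber may have several nodes and may contain spheres. Let $C\subset Z$ be a nonempty closed embedded surface, oriented by $g$. Suppose that $C$ is transverse to the fibers except at finitely many points, near which it is a complex curve in charts in which $g$ is holomorphic. Then the fiber class is nonzero over $\mathbb{R}$. There is an almost complex structure for which $C$ and the fibers are pseudoholomorphic: use the given charts near the nodes and the special points of $C$, and elsewhere split $TZ$ into the vertical plane field and a complement tangent to $C$. By Gompf \cite[Theorems 1.4 and 1.5]{Go}, this structure is tamed by a symplectic form, whose canonical class depends only on $g$. So $C$ and the fibers are symplectic. We always use such forms.

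A fiber sum of two Lefschetz fibrations is minimal, by Usher \cite{U}. A lantern substitution is the rational blowdown of a symplectic sphere of square $-4$, by Endo and Gurtas \cite{EG}, and this operation preserves minimality, by Dorfmeister \cite{Do}. A minimal symplectic $4$-manifold has Kodaira dimension $\kappa=2$ when $K^2>0$ and $K\cdot[\omega]>0$.

For a connected surface $C$, put $\epsilon(C)=1$ if $C$ is a sphere, and $\epsilon(C)=0$ otherwise. The next lemma is a standard consequence of Seiberg--Witten theory.

\begin{lem}\label{sw}
Let $Z$ be a closed symplectic $4$-manifold with $b_2^+(Z)>1$, and let $C\subset Z$ be a connected embedded symplectic surface. Let $x_1,\dots,x_l$ be pairwise orthogonal classes of smoothly embedded spheres with $x_i^2=K_Z\cdot x_i=-1$. Then
\[
\sum_i x_i\cdot C\leq K_Z\cdot C+\epsilon(C).
\]
\end{lem}

\begin{proof}
By Taubes \cite{T1,T2}, the class $K_Z$ is a basic class and $Z$ has simple type. So every basic class $L$ and every connected embedded surface $S$ of positive genus satisfy $|L\cdot S|\leq-e(S)-S^2$; see \cite[Theorem 2.4.8]{GS}, and \cite[Corollary 1.7]{OSz} for negative squares. The reflection $y\mapsto y+2(y\cdot x_i)x_i$ is induced by a diffeomorphism, so $L=K_Z-2\sum x_i$ is a basic class. Take $S=C$, with a trivial handle added if $C$ is a sphere. Since $-e(C)-C^2=K_Z\cdot C$, we get $-L\cdot C\leq K_Z\cdot C+2\epsilon(C)$, which is the claim.
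\end{proof}

\subsection{The hyperelliptic involution}\label{hyper}
By Siebert and Tian \cite{ST} and Fuller \cite{Fu}, a genus two Lefschetz fibration has a smooth involution $\iota$ which restricts to the hyperelliptic involution of each regular fiber. In suitable charts with $f(z,w)=zw$, we have $\iota(z,w)=(w,z)$ at a nonseparating node and $\iota(z,w)=(-z,-w)$ at a separating node. The fixed set consists of the separating nodes and a closed surface $B$. The map $f|_B$ has degree six, with a simple branch point at each nonseparating node. Each component of a reducible fiber is an invariant torus of square $-1$ which meets $B$ in three points. The involution acts as $-1$ on $H$, and hence on $H_1(X)$.

We recall the classical description of $H/2H$. Its fifteen nonzero elements correspond to the pairs among the six points of $B\cap F$. Two elements have odd intersection exactly when their pairs share one point. A nonseparating Dehn twist permutes the six points by transposing the pair given by its curve, and a separating twist fixes them. The components of $B$ correspond to the orbits of the monodromy. A nonzero class $\varphi\in H^1(X;\Z_2)$ is dual on $F$ to an invariant pair, and so determines a union $D_\varphi$ of components of $B$ of degree two. For a component $E$ of a reducible fiber, $H_1(E;\Z_2)$ is given by the pairs in $B\cap E$. Therefore
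\begin{equation}\label{modtwo}
\varphi|_E=0\quad\Longleftrightarrow\quad D_\varphi\cdot E=0 .
\end{equation}

\begin{lem}\label{branch}
Suppose that $b_2^+(X)=1$ and $c\geq0$. Then $e(B)=2c$, $B^2=-3c$, $K\cdot B=c$, and $3K=B+cF$ in $H_2(X;\Q)$. Let $D$ be a union of components of $B$, of degree $d=D\cdot F$.
\begin{enumerate}[(i)]
\item We have $4K\cdot D=cd-e(D)$. In particular $K\cdot D\geq0$, and $d=1$ is possible only if $c=2$.
\item Let $d=2$, and let $a(D)$ be the number of reducible fibers in which both points of $D$ lie on the same component. Then $D^2=c-3a(D)$ and $e(D)=4a(D)-2c$.
\end{enumerate}
\end{lem}

\begin{proof}
The Riemann--Hurwitz formula gives $e(B)=12-s_0=2c$. Blow up the separating nodes and let $Y$ be the quotient by $\iota$. It is a sphere bundle over $\Sp$ blown up $2s_1$ times. The signature formula for a double branched covering gives
\[
\sigma(X)-s_1=2\sigma(Y)-(B^2-s_1).
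\]
With $\sigma(X)=c-8$, $\sigma(Y)=-2s_1$ and $s_1=4+c$, we find $B^2=-3c$. The surface $B$ is symplectic, so $K\cdot B=-e(B)-B^2=c$.

The invariant part of $H_2(X;\Q)$ has dimension $b_2(Y)-s_1=s_1+2$. Write the reducible fibers as $E_i\cup E_i^*$ and put $\eta_i=E_i-E_i^*$. These classes have square $-4$ and are orthogonal to each other and to $F$, $B$ and $K$. So $F$, $B$ and the $\eta_i$ form a basis of the invariant part. The invariant classes $3K$ and $B+cF$ have the same products with this basis, and hence are equal.

Since $B\cdot D=D^2$, we get $D^2=3K\cdot D-cd$. Together with $-e(D)=D^2+K\cdot D$, this gives the formula in (i). For connected $D$ it shows that $4K\cdot D\geq-2$, so $K\cdot D\geq0$. If $d=1$, then $D$ is a sphere and $4$ divides $c-2$.

If $d=2$, then $D-K$ is orthogonal to $F$, so it lies in the span of $F$ and the $\eta_i$. Its product with $\eta_i$ is $\pm2$ for $a(D)$ values of $i$ and $0$ for the others. Hence
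\[
-a(D)=(D-K)^2=D^2-2K\cdot D+c=K\cdot D-c,
\]
and (ii) follows.
\end{proof}

\section{Genus two Lefschetz fibrations with $b_2^+=1$ and $c_1^2=1$}\label{main}

We first construct the groups in \eqref{list}, and then show that there are no others.

\begin{thm}\label{exist}
Let $m\mid n$ be positive integers with $m=2$ or $\gcd(m,6)=1$. There is a genus two Lefschetz fibration $f\colon X\to\Sp$ with $b_2^+(X)=1$, $c_1^2(X)=1$ and $\pi_1(X)\cong\Z_m\oplus\Z_n$. Moreover, $X$ is a minimal symplectic $4$-manifold with $\kappa(X)=2$.
\end{thm}

\begin{proof}
Suppose first that $\gcd(m,6)=1$. The classes $u=a_1$ and $u'=2b_1+a_2$ span a plane of degree $2$, and $u,u',b_1,b_2$ is a basis of $H$. Put $x=(3-m)/2$ and
\[
w=xu+mb_1,\qquad w'=-u+u'+nb_2 .
\]
Then $w\cdot w'=m+2x=3$. The matrix of $w,w'$ in the above basis has $\pm x$ and $\pm m$ among its $2\times2$ minors, and these are coprime because $3\nmid m$. So $w,w'$ span a plane of degree $3$. By Lemmas~\ref{normal} and~\ref{three}, we can conjugate the monodromies of Matsumoto's and Xiao's fibrations so that their vanishing cycles span $\langle u,u'\rangle$ and $\langle w,w'\rangle$, respectively. The resulting fiber sum $X$ has type $(10,5)$. Its fundamental group is abelian by Section~\ref{mats}, so
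\[
\pi_1(X)=H/\langle u,u',w,w'\rangle\cong\Z_m\oplus\Z_n .
\]

Now let $m=2$, so that $n$ is even. By Lemma~\ref{normal} there are $\phi,\psi\in M_2$ with
\begin{align*}
\phi(\beta_0)&=a_1, & \phi(\Lambda_M)&=\langle a_1,\ a_2+2b_1+2b_2\rangle,\\
\psi(\beta_0)&=a_2, & \psi(\Lambda_M)&=\langle a_2,\ a_1+(n+2)b_1+2b_2\rangle .
\end{align*}
The relation $(U^2)^\phi\,t_{a_1}^2t_{a_2}^2\,(U^2)^\psi=1$ describes a fiber sum of two copies of Matsumoto's fibration. Following the method of \cite{AM}, we substitute \eqref{lantern} and obtain
\[
(U^2)^\phi\;t_{x_1}t_{x_2}t_{x_3}\;(U^2)^\psi=1 .
\]
This defines a fibration $X$ of type $(10,5)$. The curves of $U^\phi$ make $\pi_1(X)$ abelian, and $\Lambda=\phi(\Lambda_M)+\psi(\Lambda_M)$. So $\pi_1(X)$ is the abelian group on $b_1,b_2$ with relations $2(b_1+b_2)=0$ and $nb_1=0$. This is $\Z_2\oplus\Z_n$.

In both cases $b_2^+=1$ and $c_1^2=1$ by Lemma~\ref{types}, and $X$ is minimal by Section~\ref{symp}. Finally $3K\cdot[\omega]=(B+F)\cdot[\omega]>0$ by Lemma~\ref{branch}, so $\kappa(X)=2$.
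\end{proof}

The restrictions rest on an inequality for which we need some notation.

\begin{defn}
A \emph{fiber torus} is a component of a reducible fiber or the normalization of an irreducible singular fiber, together with its map to $X$. Let $T$ be a fiber torus and let $D$ be a union of components of $B$. We denote by $w(T,D)$ the number of points of $D$ on $T$ which are not nodes, each counted twice if $T$ is a component of a reducible fiber. We also put
\[
q(D)=-e(D)-2D^2 .
\]
\end{defn}

\begin{prop}\label{cyclic}
Suppose that $b_2^+(X)=1$ and $c\geq0$. Let $\varphi\colon H_1(X)\to\Z_k$ be surjective, where $k\geq3$, and assume that $k$ is odd if $c=2$. Then every component $D$ of $B$ satisfies
\[
\sum_{\varphi|_T=0}w(T,D)\leq q(D)+\epsilon(D),
\]
where the sum is over the fiber tori on which $\varphi$ vanishes.
\end{prop}

The proof is given in Section~\ref{cover}. Suppose that $\varphi$ vanishes on $s_0(\varphi)$ fiber tori from irreducible fibers and on $s_1(\varphi)$ from reducible fibers. We have $q(B)=4c$ by Lemma~\ref{branch}, so adding over all $D$ gives
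\begin{equation}\label{total}
4s_0(\varphi)+6s_1(\varphi)\leq4c+\#\{\text{components of $B$ that are spheres}\}.
\end{equation}
The following observation supplies homomorphisms to which this applies.
\begin{enumerate}
\item[$(*)$] Let $v$ be the class of a nonseparating vanishing cycle, and suppose that $v\cdot\Lambda\subset k\Z$. Then $x\mapsto v\cdot x$ defines a surjection $\varphi_v\colon H_1(X)\to\Z_k$. It vanishes on the normalization of every singular fiber whose vanishing cycle generates the same subgroup of $H/kH$ as $v$.
\end{enumerate}
Indeed $v$ is primitive, and the first homology of the normalization is carried by curves disjoint from the vanishing cycle.

For a prime $p$, let $\Lambda_p$ be the image of $\Lambda$ in $H/pH$. It is nonzero, and $\dim H_1(X;\Z_p)=4-\dim\Lambda_p$.

\begin{lem}\label{rank}
Suppose that $b_2^+(X)=1$ and $c\geq0$.
\begin{enumerate}[(i)]
\item For every odd prime $p$ we have $\dim H_1(X;\Z_p)\leq2$.
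\item If $c\leq1$, then $\dim H_1(X;\Z_2)\leq2$ and $B$ has at most three components. The dimension is two if and only if $B$ has three components. In that case each component has degree two, and $\Lambda_2$ is isotropic.
\end{enumerate}
\end{lem}

\begin{proof}
If $\dim\Lambda_p=1$ with $p$ odd, then $(*)$ gives a surjection $\varphi$ onto $\Z_p$ with $s_0(\varphi)=s_0\geq8$. The right side of \eqref{total} is at most $14$, a contradiction.

Let $c\leq1$. By Lemma~\ref{branch}(i), no point of $B\cap F$ is fixed by the monodromy. If $\dim\Lambda_2\leq2$, the nonzero elements of $\Lambda_2$ are a single pair, or the three pairs inside a triple, or three disjoint pairs. The first two cases would leave a point fixed. In the third case $\Lambda_2$ is isotropic and the three pairs are the orbits. Conversely, if there are three orbits, they are three disjoint pairs, and every nonseparating vanishing cycle gives one of them.
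\end{proof}

\begin{thm}\label{restrict}
Let $f\colon X\to\Sp$ be a genus two Lefschetz fibration with $b_2^+(X)=1$ and $c_1^2(X)=1$. Then $H_1(X)\cong\Z_m\oplus\Z_n$ for positive integers $m\mid n$ such that $m=2$ or $\gcd(m,6)=1$.
\end{thm}

\begin{proof}
By Lemmas~\ref{types} and~\ref{rank}, the fibration has type $(10,5)$ and $H_1(X)\cong\Z_m\oplus\Z_n$ with $m\mid n$.

\emph{Step 1: $m$ is not divisible by $3$.} Otherwise $\dim\Lambda_3=2$. Suppose that the intersection form is nondegenerate on $\Lambda_3$. The ten nonseparating twists act on $\Lambda_3$ as conjugate transvections in $SL(2,\Z_3)$. They all map to the same generator of the abelianization $\Z_3$ of this group, so their product is not the identity. Hence $\Lambda_3$ is isotropic. It has four lines, and one of them contains at least three of the ten classes. By $(*)$ there is a surjection $\varphi$ onto $\Z_3$ with $s_0(\varphi)\geq3$. Then \eqref{total} gives $12\leq4+3$, a contradiction.

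From now on we assume that $m$ is even, and we show that $m=2$.

\emph{Step 2: the surface $B$.} By Lemma~\ref{rank}, $B$ has three components $D_1,D_2,D_3$ of degree two. We have $e(D_j)=4a(D_j)-2\leq2$ and $\sum e(D_j)=2$. So we may number them in such a way that $a(D_1)=0$ and $a(D_2)=a(D_3)=1$. Then $D_1$ has genus two and square $1$, while $D_2$ and $D_3$ are spheres of square $-2$. In particular $q(D_1)+\epsilon(D_1)=0$, and Proposition~\ref{cyclic} gives the following.
\begin{enumerate}
\item[$(**)$] No surjection $H_1(X)\to\Z_k$ with $k\geq3$ vanishes on a fiber torus $T$ with $w(T,D_1)>0$.
\end{enumerate}
Every component of a reducible fiber meets $D_1$ once, so $(**)$ applies to all of them. Let $E\cup E^*$ be the reducible fiber with $E\cdot D_2=2$. Each component meets $B$ three times, so $E\cdot D_3=0$ and $E^*\cdot D_2=0$.

\emph{Step 3: no odd prime $p$ divides $m$.} Otherwise there is a surjection $(\varphi_1,\varphi_2)\colon H_1(X)\to\Z_p^2$. Put $\xi=\varphi_1\cup\varphi_2\in H^2(X;\Z_p)$, and consider the class $\nu=E+D_2-D_1$. We compute
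\[
\nu\cdot D_1=1-1=0,\qquad \nu^2=-1-2+1+4-2=0 .
\]
Since $b_2^+=1$ and $D_1^2>0$, the orthogonal complement of $D_1$ is negative definite. So $\nu$ is torsion. The torsion subgroup of $H_2(X)\cong H^2(X)$ is $\operatorname{Ext}(H_1(X),\Z)$, on which $\iota$ acts as $-1$. As $\iota^*\xi=\xi$ and $p$ is odd, we get $\xi(\nu)=0$.

The classes $\varphi_i$ vanish on $B$, because $\iota$ fixes $B$ pointwise and $\iota^*\varphi_i=-\varphi_i$. Thus $\xi(D_1)=\xi(D_2)=0$, and therefore $\xi(E)=0$. But $\xi(E)$ is the determinant of the map $H_1(E)\to\Z_p^2$. So some nonzero combination of $\varphi_1$ and $\varphi_2$ vanishes on $E$, contrary to $(**)$.

\emph{Step 4: $m$ is not divisible by $4$.} Otherwise there is a surjection $(\varphi_1,\varphi_2)\colon H_1(X)\to\Z_4^2$, and we again put $\xi=\varphi_1\cup\varphi_2$. Modulo $2$ this surjection identifies $H_1(X;\Z_2)$ with $\Z_2^2$. The three nonzero classes of $H^1(X;\Z_2)$ correspond to $D_1,D_2,D_3$. By \eqref{modtwo}, neither $H_1(E)$ nor $H_1(E^*)$ maps onto $\Z_2^2$. Together they do, so each has image of order two. In suitable bases, the map $H_1(E)\to\Z_4^2$ is therefore $\operatorname{diag}(1,0)$ or $\operatorname{diag}(1,2)$. The first is excluded by $(**)$, so $\xi(E)=2$. In the same way $\xi(E^*)=2$, and hence $\xi(F)=0$.

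It follows that the classes dual to $\varphi_1|_F$ and $\varphi_2|_F$ span an isotropic direct summand $L\cong\Z_4^2$ of $H/4H$, and so $L^\perp=L$. The image of $\Lambda$ lies in $L^\perp$, so $\Lambda\cdot\Lambda\subset4\Z$. The sphere $D_2$ is a double branched covering of the base, so it contains the node of some irreducible singular fiber. The normalization $T$ of this fiber has $w(T,D_1)=2$. By $(*)$ some surjection onto $\Z_4$ vanishes on $T$. This contradicts $(**)$ and completes the proof.
\end{proof}

\section{An inequality for finite coverings}\label{cover}

Throughout this section $b_2^+(X)=1$ and $c\geq0$. Let $D$ be a component of $B$, choose a base point on $D$, and let $\Gamma\subset\pi_1(X)$ be an $\iota$-invariant subgroup of finite index $k$. Let $X'\to X$ be the corresponding pointed covering. The involution $\iota$ has a lift $\iota'$ which fixes the base point, and $\iota'$ is again an involution. Let $D'$ be the component of the preimage of $D$ through the base point, and let $r$ be its degree over $D$. It is fixed pointwise by $\iota'$. For a lift $T'$ of a fiber torus $T$ to $X'$, let $w(T',D')$ be the number of points of $D'$ on $T'$ which are not nodes, each counted twice if $T$ is a component of a reducible fiber of $f$.

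\begin{prop}\label{general}
Suppose that $k\geq3$. If $c=2$, suppose also that $\Gamma$ is normal with cyclic quotient of odd order. Then
\[
\sum_{T'}w(T',D')\leq r\,q(D)+\epsilon(D),
\]
where the sum is over all lifts of fiber tori.
\end{prop}

\begin{proof}
The fixed set of $\iota'$ consists of a surface $B'$, which is a union of components of the preimage of $B$, and of some number $t$ of points over separating nodes. Blow up these $t$ points, and let $Z$ be the quotient by $\iota'$. It is a smooth closed $4$-manifold. Let $C\subset Z$ be the image of $D'$. We will apply Lemma~\ref{sw} to $Z$ and $C$.

\emph{The symplectic structure.} The fibers of $X'\to\Sp$ are connected, because the fundamental group of each fiber of $f$ maps onto $\pi_1(X)$. So the induced map $g\colon Z\to\Sp$ has connected fibers. At the image of a fixed nonseparating node, $Z$ has coordinates $(y_1,y_2)=(z+w,zw)$, in which $g=y_2$ and the branch surface is $y_1^2=4y_2$. Over an isolated fixed point, $Z$ has the charts $(z^2,w/z)$ and $(w^2,z/w)$, and in each of them $g$ is the product of the coordinates. Thus Section~\ref{symp} applies, and $Z$ has a symplectic form for which $C$ and the fibers are symplectic. Since $C\cong D'$ and $C^2=2rD^2$, we have
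\[
K_Z\cdot C=r\,q(D),\qquad\epsilon(C)=\epsilon(D).
\]

\emph{The inequality $b_2^+(Z)>1$.} We have $e(X')+\sigma(X')=4k$, and blowing up does not change this sum. The formulas for the Euler characteristic and the signature of a double branched covering give
\[
8\chi(Z)=4k+e(B')+(B')^2+t=4k-K_{X'}\cdot B'+t .
\]
By Lemma~\ref{branch}, the class $K$ is nonnegative on each component of $B$, and $K\cdot B=c$. So $K_{X'}\cdot B'\leq kc$. If $c\leq1$, this gives $8\chi(Z)\geq3k\geq9$. If $c=2$, then $\iota'$ acts on the $k$ points over a point of $B$ as a reflection of $\Z_k$. It fixes exactly one of them, since $k$ is odd. So $K_{X'}\cdot B'=2$ and $8\chi(Z)\geq4k-2\geq10$. In both cases $b_2^+(Z)=2\chi(Z)-1+b_1(Z)>1$.

\emph{The exceptional spheres.} Consider the lifts $T'$ with $w(T',D')>0$. Each is a component of a fiber of $X'$ and contains a smooth point of that fiber which is fixed by $\iota'$. So it is invariant, and $\iota'$ acts on it as $\iota$ acts on $T$, with four fixed points and quotient a sphere.

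These lifts are embedded and pairwise disjoint. To see this, let $T$ first be a component of a reducible fiber. Then $T'$ is embedded and contains one node. If it met another lift, the two would form a whole fiber, and $k$ would be $1$. Next let $T$ be the normalization of an irreducible fiber. It has two points over the node, and the involution exchanges them. If they had the same image in $X'$, then $T'$ would be a whole fiber and $k=1$. If another invariant lift met $T'$ at one of them, it would meet $T'$ at both. The two lifts would then form a whole fiber, and $k$ would be $2$.

In the irreducible case $T'$ meets the rest of its fiber twice, so it has square $-2$. Its image $x$ in $Z$ is an embedded symplectic sphere with $x^2=-1$ and $x\cdot C=w(T',D')$.

In the reducible case $T'$ has square $-1$, and its node is one of the points that we blew up. Its proper transform has square $-2$ and maps onto a symplectic sphere $x$ with $x^2=-1$ and $x\cdot C=\frac12w(T',D')$. The exceptional sphere over the node maps onto a symplectic sphere $R$ with $R^2=-2$, $R\cdot x=1$ and $R\cdot C=0$. Smoothing $x\cup R$ shows that $x+R$ is also the class of an embedded sphere. It is orthogonal to $x$, and
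\[
(x+R)^2=K_Z\cdot(x+R)=-1,\qquad x\cdot C+(x+R)\cdot C=w(T',D').
\]

Classes arising from different lifts are orthogonal. Applying Lemma~\ref{sw} to all of them gives the inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cyclic}]
The kernel $\Gamma$ of $\pi_1(X)\to\Z_k$ is invariant, since $\iota$ acts as $-1$ on $H_1(X)$. If $\varphi|_T=0$, then $T$ has $k$ lifts $T'$, and the sum of $w(T',D')$ over them is $r\,w(T,D)$. Now apply Proposition~\ref{general} and divide by $r$.
\end{proof}

This completes the proof of Theorem~\ref{restrict}. Since Proposition~\ref{general} does not require an abelian covering, it also gives information about $\pi_1(X)$ itself.

\begin{thm}\label{quotients}
Let $f\colon X\to\Sp$ be a genus two Lefschetz fibration with $b_2^+(X)=1$.
\begin{enumerate}[(a)]
\item If $c_1^2(X)=0$, or if $c_1^2(X)=1$ and $H_1(X)$ contains $\Z_2^2$, then every finite quotient of $\pi_1(X)$ is abelian.
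\item If $c_1^2(X)=1$, then every nilpotent quotient of $\pi_1(X)$ is abelian.
\end{enumerate}
\end{thm}

\begin{proof}
(a) We first find a component $D$ of $B$ with $q(D)=\epsilon(D)=0$, and a component $E$ of a reducible fiber which meets $D$ and on which no nonzero class of $H^1(X;\Z_2)$ vanishes. If $c=0$, Lemma~\ref{branch} shows that $K$ vanishes on every component of $B$. So all components are tori of square zero, and $a(D_\varphi)=0$ for every nonzero $\varphi\in H^1(X;\Z_2)$. By \eqref{modtwo}, any $E$ and any $D$ meeting it will do. If $c=1$, we use Step~2 of the proof of Theorem~\ref{restrict}. We take $D=D_1$, and we take $E$ in one of the four reducible fibers whose components meet each $D_j$ once.

Choose the base point in $D\cap E$. Let $N\subset\pi_1(X)$ be a normal subgroup of finite index. Replacing it by $N\cap\iota_*N$, we may assume that it is invariant. Let $\Gamma$ be generated by $N$ and the image of $\pi_1(E)$. This subgroup is invariant, and $E$ has a lift $E'$ with $w(E',D')>0$. By Proposition~\ref{general}, the index of $\Gamma$ is at most two. It is not two, by the choice of $E$. So $\pi_1(E)=\Z^2$ maps onto $\pi_1(X)/N$.

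(b) A finitely generated nilpotent group with finite abelianization is finite, and so is a product of $p$-groups. It is therefore enough to consider a quotient $P$ which is a finite $p$-group. By (a) we may assume that $H_1(X;\Z_2)$ is cyclic. If $H_1(X;\Z_p)$ is cyclic, so is $P$. We may thus assume that $p$ is odd. By Lemma~\ref{rank}, $B$ has at most two components. Since $e(B)=2$, at most one of them is a sphere. Now \eqref{total} gives $6s_1(\varphi)\leq5$ for every nonzero $\varphi\in H^1(X;\Z_p)$. Hence a component $E$ of a reducible fiber maps onto $H_1(X;\Z_p)$. By the Burnside basis theorem $\pi_1(E)$ maps onto $P$, and $P$ is abelian.
\end{proof}

\section{Fiber sums of Matsumoto's and Xiao's fibrations}\label{sums}

\subsection{Fibrations with $c_1^2=0$ and $c_1^2=2$}
By Lemma~\ref{types}, these are the remaining cases with $b_2^+=1$ and $c_1^2\geq0$. The existence statement below is that of Baykur and Korkmaz \cite{BK}, and we include a short proof.

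\begin{thm}\label{others}
Let $j=0$ or $j=2$, and let $A$ be an abelian group. If $j=2$, assume that $A$ does not contain $\Z_2^3$. The following are equivalent.
\begin{enumerate}[(a)]
\item $A$ is the fundamental group of a genus two Lefschetz fibration over $\Sp$ with $b_2^+=1$ and $c_1^2=j$.
\item $A$ is the first homology group of such a fibration.
\item $A\cong\Z_m\oplus\Z_n$ for some positive integers $m$ and $n$.
\end{enumerate}
For $j=0$, no other residually finite group occurs as a fundamental group.
\end{thm}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c) by Lemmas~\ref{types} and~\ref{rank}. Assume (c). Take Matsumoto's fibration and $d=2$ if $j=0$, and Xiao's fibration and $d=3$ if $j=2$. By Lemma~\ref{normal}, its monodromy has a conjugate $W$ whose curves span $\langle a_1,db_1+a_2\rangle$. For $\phi=t_{b_1}^{-m}t_{b_2}^{-n}$, the curves of $W^\phi$ span $\langle a_1+mb_1,\,db_1+a_2+nb_2\rangle$. The fiber sum given by $WW^\phi=1$ has type $(12-2j,4+j)$ and abelian fundamental group $\Z_m\oplus\Z_n$. By Lemma~\ref{types} this proves (a). The last assertion follows from Theorem~\ref{quotients}(a).
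\end{proof}

\subsection{Fiber sum decompositions when $c_1^2=1$}
We now show that the two constructions in Theorem~\ref{exist} cannot be replaced by fiber sums alone.

\begin{thm}\label{decomp}
The fundamental groups of genus two Lefschetz fibrations with $b_2^+=1$ and $c_1^2=1$ which are fiber sums include all the groups \eqref{list} with $\gcd(m,6)=1$. No such fiber sum has first homology $\Z_2\oplus\Z_n$ with $n$ even.
\end{thm}

\begin{proof}
The first statement was shown in the proof of Theorem~\ref{exist}. If a fibration of type $(10,5)$ is a fiber sum, then each summand has $s_0+2s_1=10$ by \eqref{numbers}, and $s_1\leq3$ since $2s_0-s_1\geq3$. So, as observed in \cite{AM}, one summand has type $(4,3)$. By Lemma~\ref{three}, $\Lambda_2$ is not isotropic. Hence $H_1(X;\Z_2)$ is cyclic by Lemma~\ref{rank}(ii).
\end{proof}

Akhmedov and Monden \cite[Section 3]{AM} asked whether their fibrations decompose, and suggested that they might. For their main family the answer is yes.

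\begin{thm}
For every integer $n$, the fibration $f_n\colon X_{\theta_n}\to\Sp$ of \cite{AM} is a fiber sum of Matsumoto's fibration and a fibration of type $(4,3)$.
\end{thm}

\begin{proof}
The curves $c_2$ and $c_4$ of \cite{AM} are our $b_1$ and $b_2$, and in the notation of that paper $z_{3,n}=\phi_n(c_2)$ and $\phi_n(c_4)=c_4$. So conjugating the relator $\theta_n$ by $\phi_n^{-1}$ gives a word
\[
V\cdot t_{b_1}t_zt_{z'}\cdot U^2 .
\]
Here $Vt_{b_2}^2$ is a conjugate of Matsumoto's relator $U^2t_{\beta_0}^2$, and $t_{b_1}t_zt_{z'}=t_{b_2}^2t_{\beta_0}^2$ is a lantern relation. Write $\sim$ for Hurwitz equivalence. The product $t_zt_{z'}$ preserves $b_1$, and $U^{-1}(b_1)=b_2$ by Section~\ref{mats}. Hence
\[
t_{b_1}t_zt_{z'}\,U^2\ \sim\ t_zt_{z'}\,t_{b_1}U^2\ \sim\ t_zt_{z'}\,U\,t_{b_2}\,U .
\]
Put $\gamma=U^{-1}(\beta_1)$. Moving the first factor of $U$ to the end gives $U\sim t_{\beta_2}t_\delta t_\gamma$, and two more such moves give a word which begins with $t_\gamma$. We use the first form for the left copy of $U$ and the second form for the right copy. This produces the subword $t_\gamma t_{b_2}t_\gamma$. Since $\beta_1$ meets $b_1$ once, $\gamma$ meets $b_2$ once, so $t_\gamma t_{b_2}t_\gamma\sim t_{b_2}t_\gamma t_{b_2}$. Now move the two factors $t_{b_2}$ to the left until they reach $V$, conjugating the factors that they pass. We obtain $Vt_{b_2}^2\cdot W$, where $W$ consists of four nonseparating and three separating twists. Since $Vt_{b_2}^2=1$, also $W=1$.
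\end{proof}

\begin{rmk}\label{open}
Two cases are not decided here. First, for $c_1^2=2$ we do not determine which groups containing $\Z_2^3$ occur. For such a group, $B$ consists of four sections and a surface of degree two, which Lemma~\ref{branch} allows. Second, Theorem~\ref{quotients} does not exclude all nonabelian fundamental groups. When $c_1^2=1$, such a group would not be nilpotent, and its abelianization would belong to \eqref{list}.
\end{rmk}

\end{document}
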